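\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\D}{\mathscr{D}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Stovicek}{\v{S}\v{t}ov\'{\i}\v{c}ek}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}

\title{Tilting theory for trees via products of branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Groth and \Stovicek{} that reflecting
an oriented tree at a source does not change its representation theory in any
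stable derivator, pseudo-naturally with respect to exact morphisms. The tree is
embedded as the union of the coordinate axes in the product of its branches.
The reflection is then obtained by forming one cofiber in each coordinate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Reflection functors were invented by Bern\v{s}te\u{\i}n, Gel$'$fand, and
Ponomarev \cite{BGP} for their proof of Gabriel's theorem \cite{Gab}. Let $q_0$
be a source of a quiver $Q$, with outgoing arrows $q_0\to q_i$ for
$1\leq i\leq n$, and let $Q'=\sigma_{q_0}Q$ be the quiver in which these arrows
are reversed. A representation $M$ of $Q$ gives one of $Q'$ if $M_{q_0}$ is
replaced by the cokernel of $M_{q_0}\to\bigoplus_iM_{q_i}$. For finite acyclic
quivers over a field, Happel \cite{Hap} proved that this induces an equivalence
of derived categories, and Ladkani \cite{Lad} obtained derived equivalences for
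trees and other posets over any abelian category.

Groth and \Stovicek{} \cite[\S9]{GStree} showed that for trees only stability
matters. Their theorem says that an oriented tree $Q$ and its reflection $Q'$
are \emph{strongly stably equivalent}: for all stable derivators $\D$ there are
equivalences
\[
\D^Q\simeq\D^{Q'},
\]
pseudo-natural with respect to exact morphisms. \emph{The purpose of this paper
is to show that this theorem is a formal consequence of the easy case $n=1$.}

The known difficulty for $n>1$ is that $\bigoplus_iM_{q_i}$ serves first as a
product and then as a coproduct, and this change has to be made inside a
coherent diagram. In \cite{GStree} it is achieved by gluing in a cube of
biproducts, localizing the cube, and controlling the result by a theory of
homotopical epimorphisms and one-point extensions. The sequel \cite{GSacyclic}
extends that method to arbitrary small categories with a freely attached
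source.

Our proof never forms the biproduct. The tree $Q$ is a union of $n$ branches
meeting only in $q_0$, and $q_0$ is a leaf of each of them. So $Q$ is the union
of the coordinate axes in the product of the branches, and representations of
$Q$ are the same as representations of the product which vanish off the axes.
In a product one can reflect each factor separately, and doing so respects the
vanishing condition. After $n$ steps the axes form the tree $Q'$. For
$Q=(q_1\leftarrow q_0\to q_2)$ we take cofibers first in the rows and then in
the columns:
\[
\vcenter{\xymatrix@-.5pc{X_{q_0}\ar[r]\ar[d]&X_{q_1}\ar[d]\\ X_{q_2}\ar[r]&0}}
\quad\longmapsto\quad
\vcenter{\xymatrix@-.5pc{Y\ar[d]&X_{q_1}\ar[l]\ar[d]\\ \Sigma X_{q_2}&0\ar[l]}}
\quad\longmapsto\quad
\vcenter{\xymatrix@-.5pc{Z&\Sigma X_{q_1}\ar[l]\\
\Sigma X_{q_2}\ar[u]&0.\ar[l]\ar[u]}}
\]
All shapes in the argument are finite posets. Apart from extensions by zero,
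the only Kan extensions to be computed are one pushout and, dually, one
pullback.

A short construction of reflection functors, for much more general shapes, is
due to Dyckerhoff, Jasso, and Walde \cite{DJW}; another was given by S\'anchez
\cite{San}. Both take place in stable $\infty$-categories and glue categories
of representations by means of limits of $\infty$-categories. The derivator
axioms provide no such gluing, so these arguments do not apply to an arbitrary
stable derivator. The proof below needs neither gluing nor higher category
theory. Reflection functors for C*-algebras over finite spaces are studied by
Hashimoto \cite{Has}.

The work closest to ours is that of Beckert and Groth \cite[\S\S9--10]{BG}, who
use iterated cones to obtain strong stable equivalences between parts of the
$n$-cube. Their results include the theorem for a star with center $q_0$, and
in that case our product is the $n$-cube and our construction is their iterated
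cofiber. The compatibility of universal derived equivalences with products of
posets is noted in \cite{Lad}. The treatment of a leaf by an attached cofiber
square is also known: the same device appears in \cite{GSA} and as the last
step in \cite[\S9]{GStree}. What seems to be new is the use of the product of
the branches to reduce an arbitrary tree to this case.

We fix notation and list the standard facts that we need in
\S\ref{sec:review}. Leaves are treated in \S\ref{sec:leaf}, and the theorem is
proved in \S\ref{sec:trees}. In \S\ref{sec:classical}, which is not needed for
the theorem, we check that our equivalence is given by the classical formulas
up to an $(n-1)$-fold suspension.

\section{Review of stable derivators}
\label{sec:review}

This section collects everything that we use without proof. Our reference for
derivators is \cite{Gro}.

For a derivator $\D$ and a small category $A$, the \textbf{shifted derivator}
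is $\D^A=\D(A\times-)$. Shifting is $2$-functorial in $\D$, and
$(\D^A)^B=\D^{A\times B}$. A functor $u\colon A\to B$ induces a restriction
morphism $u^*\colon\D^B\to\D^A$ with a left adjoint $u_!$ and a right adjoint
$u_*$. We write $X\in\D^A$ if $X\in\D^A(T)$ for some small category $T$, we
write $X_a$ for the value of $X$ at $a\in A$, and $X|_{A'}$ for its restriction
to $A'\subseteq A$. Posets are viewed as categories, and subsets of posets
carry the induced order.

Let $\square$ be the poset $\{0<1\}^2$ and let $\ulcorner$ be the complement of
its largest element. A square $X\in\D^\square$ is \textbf{cocartesian} if it is
a left Kan extension from $\ulcorner$; \textbf{cartesian} squares are defined
dually. The derivator is \textbf{stable} if it has a zero object and these two
classes of squares agree, in which case they are called \textbf{bicartesian}.
Shifts and opposites of stable derivators are stable. Whether a diagram is
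zero, or a square is bicartesian, can be tested pointwise in all parameters. A
morphism of stable derivators is \textbf{exact} if it preserves zero objects
and bicartesian squares.

We use the following three facts and their duals. Here $\D$ is a stable
derivator and $u\colon A\to B$ is the inclusion of a subset of a poset.
\begin{itemize}
\item[(F1)] \emph{Pointwise formula.} The morphism $u_!$ is fully faithful, so
$u^*$ restricts to an equivalence from the essential image of $u_!$ to $\D^A$.
A diagram $X\in\D^B$ lies in this image if and only if the canonical map
$\colim_{\{a\in A\,:\,a\leq b\}}X\to X_b$ is invertible for all
$b\in B\setminus A$ (axiom (Der4) and
\cite[Proposition~1.20, Lemma~1.21]{Gro}).
\item[(F2)] \emph{Finality.} If $u$ has a left adjoint, then the canonical map
$\colim_Au^*X\to\colim_BX$ is invertible for all $X\in\D^B$
\cite[Proposition~1.18]{Gro}.
\item[(F3)] \emph{Extension by zero.} If $A$ is downward closed or upward
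closed in $B$, then $u^*$ restricts to an equivalence from the diagrams
vanishing on $B\setminus A$ to $\D^A$. An inverse is $u_*$ in the first case
and $u_!$ in the second \cite[Proposition~1.23]{Gro}.
\end{itemize}

\begin{defn}[\cite{GSbasic}]
A \textbf{strong stable equivalence} between small categories $A$ and $A'$ is a
pseudo-natural equivalence between the $2$-functors $\D\mapsto\D^A$ and
$\D\mapsto\D^{A'}$, defined on the $2$-category of stable derivators, exact
morphisms, and all transformations. If one exists, $A$ and $A'$ are
\textbf{strongly stably equivalent}.
\end{defn}

\begin{rmk}\label{rmk:natural}
We will consider full subprederivators of $\D^A$ defined by asking that certain
values vanish and that certain squares be bicartesian. Exact morphisms preserve
such conditions, so these subprederivators are again $2$-functors of $\D$.
Restriction morphisms between them are pseudo-natural in $\D$, because a
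morphism of derivators commutes with restrictions up to coherent isomorphism by
definition. Finally, a pseudo-natural transformation whose components are
equivalences has a pseudo-natural inverse. Thus a restriction morphism which is
an equivalence for each $\D$ is automatically a pseudo-natural equivalence.
\end{rmk}

\section{Reflections at leaves via cofiber squares}
\label{sec:leaf}

In this section we reverse a single arrow attached to a poset. Let $C$ be a
poset and let $c\in C$. We enlarge $C$ to a poset $P=C\sqcup\{v,z,w\}$ by
adding exactly the relations
\[
v<z<w,\qquad v<w,\qquad v<x\ \text{ if } c\leq x,\qquad
x<w\ \text{ if } x\leq c\qquad(x\in C).
\]
In other words, we attach to $C$ at $c$ the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@-.5pc{v\ar[r]\ar[d]&c\ar[d]\\ z\ar[r]&w.}}
\end{equation}
The subposets $C^-=C\cup\{v\}$ and $C^+=C\cup\{w\}$ arise from $C$ by attaching
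an arrow $v\to c$ and an arrow $c\to w$, respectively.

\begin{prop}\label{prop:leaf}
There is a strong stable equivalence $\Phi\colon\D^{C^-}\simeq\D^{C^+}$ with
natural isomorphisms $(\Phi X)|_C\cong X|_C$.
\end{prop}

\begin{proof}
Let $\D^{P,\ex}\subseteq\D^P$ consist of the diagrams which vanish at $z$ and
make \eqref{eq:square} bicartesian. We claim that both restriction morphisms
\begin{equation}\label{eq:span}
\D^{C^-}\longleftarrow\D^{P,\ex}\longrightarrow\D^{C^+}
\end{equation}
are equivalences. This suffices, as they are pseudo-natural by
Remark~\ref{rmk:natural} and commute with restriction to $C$.

We use the standard argument for recognizing pushouts (compare \cite{Fra} and
\cite[Proposition~3.10]{Gro}). The elements strictly below $w$ form the poset
\[
L=\{v,z\}\cup\{x\in C:x\leq c\}.
\]
The map $l\colon L\to\{v,z,c\}$ which fixes $v$ and $z$ and sends all other
elements to $c$ is a monotone retraction with $x\leq l(x)$. Hence it is left
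adjoint to the inclusion. By (F2), for every $X\in\D^P$ the first of the
canonical maps
\[
\colim_{\{v,z,c\}}X\longrightarrow\colim_LX\longrightarrow X_w
\]
is invertible. By (F1), the second map is invertible if and only if $X$ is a
left Kan extension from $P\setminus\{w\}$, and the composite is invertible if
and only if $X$ makes \eqref{eq:square} cocartesian. So these two conditions on
$X$ are equivalent. Since $\D$ is stable, restriction therefore identifies
$\D^{P,\ex}$ with the diagrams on $P\setminus\{w\}=C^-\cup\{z\}$ which vanish
at $z$. As $z$ is maximal in $C^-\cup\{z\}$, (F3) identifies these with
$\D^{C^-}$.

Thus the left morphism in \eqref{eq:span} is an equivalence. The right one is
dual: passing to opposites replaces $C$ by $C^{\mathrm{op}}$ and interchanges
$v$ and $w$.
\end{proof}

\section{Reflections of trees via products}
\label{sec:trees}

We now deduce the theorem by applying Proposition~\ref{prop:leaf} in each
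factor of a product. An \textbf{oriented tree} is a finite quiver whose
underlying graph is a tree. We identify it with its free category, which is the
poset of vertices with $x\leq y$ whenever there is an oriented path from $x$ to
$y$.

\begin{thm}[Groth--\Stovicek]\label{thm:main}
For every oriented tree $Q$ and every source $q_0$ of $Q$, there is a strong
stable equivalence between $Q$ and $Q'=\sigma_{q_0}Q$.
\end{thm}

\begin{proof}
Let $q_1,\dots,q_n$ be the neighbors of $q_0$. Since $Q$ is a tree,
$Q\setminus\{q_0\}$ is a disjoint union of oriented trees $C_1,\dots,C_n$ with
$q_i\in C_i$. The \textbf{branches}
\[
C_i^-=C_i\cup\{q_0\}\subseteq Q\qquad\text{and}\qquad
C_i^+=C_i\cup\{q_0\}\subseteq Q'
\]
are the posets associated in \S\ref{sec:leaf} to $(C,c)=(C_i,q_i)$, with both
$v$ and $w$ renamed $q_0$. The posets
\[
R_k=C_1^+\times\dots\times C_k^+\times C_{k+1}^-\times\dots\times C_n^-,
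\qquad 0\leq k\leq n,
\]
all have the same underlying set. Say that a point lies \textbf{on the axes} if
at most one of its coordinates differs from $q_0$, and let
$\D^{R_k,\ax}\subseteq\D^{R_k}$ consist of the diagrams which vanish at all
other points. We construct pseudo-natural equivalences
\begin{equation}\label{eq:chain}
\D^Q\simeq\D^{R_0,\ax}\simeq\D^{R_1,\ax}\simeq\dots\simeq\D^{R_n,\ax}
\simeq\D^{Q'}.
\end{equation}

\emph{The two ends.} Send $q_0$ to $(q_0,\dots,q_0)$, and send $x\in C_i$ to
the point with $i$-th coordinate $x$ and all other coordinates $q_0$. The
element $q_0$ is minimal in every factor of $R_0$. Hence elements of different
$C_i$ have incomparable images, so that $Q$ is isomorphic to the subposet of
$R_0$ formed by the axes. For the same reason this subposet is downward closed.
Dually, $q_0$ is maximal in every factor of $R_n$, so the axes form an upward
closed subposet of $R_n$ isomorphic to $Q'$. Now (F3) and
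Remark~\ref{rmk:natural} give the first and the last equivalence in
\eqref{eq:chain}.

\emph{The $k$-th step.} Write $R_{k-1}=C_k^-\times B$ and $R_k=C_k^+\times B$,
where $B$ is the product of the other factors. Let
$\Phi\colon\D^{C_k^-}\simeq\D^{C_k^+}$ be as in Proposition~\ref{prop:leaf}.
Shifting by $B$ gives a pseudo-natural equivalence
\[
\Phi^B\colon\D^{R_{k-1}}\simeq\D^{R_k}.
\]
For $X\in\D^{R_{k-1}}$ and $b\in B$, let $X_b\in\D^{C_k^-}$ be the restriction
to $C_k^-\times\{b\}$. As $\Phi$ is a morphism of derivators, we have
$(\Phi^BX)_b\cong\Phi(X_b)$. Now $X$ vanishes off the axes if and only if
\begin{enumerate}
\item $X_b=0$ whenever at least two coordinates of $b$ differ from $q_0$, and
\item $X_b|_{C_k}=0$ whenever exactly one coordinate of $b$ differs from $q_0$,
\end{enumerate}
and the same criterion applies to diagrams on $R_k$. Condition (i) holds for
$X$ if and only if it holds for $\Phi^BX$, because $\Phi$ is an equivalence.
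The same is true of (ii), because $\Phi(X_b)|_{C_k}\cong X_b|_{C_k}$. Therefore
$\Phi^B$ restricts to a pseudo-natural equivalence
$\D^{R_{k-1},\ax}\simeq\D^{R_k,\ax}$.
\end{proof}

The passage to arbitrary reorientations is the combinatorial argument of
\cite{BGP}, which we include for completeness.

\begin{cor}
Any two orientations of a finite tree, or of a finite forest, are strongly
stably equivalent.
\end{cor}

\begin{proof}
Derivators take disjoint unions to products, so it is enough to reverse a
single arrow $a\to b$ in an oriented tree. Let $A$ be the component containing
$a$ after this arrow is deleted. List the vertices of $A$ so that all arrows of
$A$ point forward, and reflect the tree at them in this order. Each vertex is a
source when its turn comes, so Theorem~\ref{thm:main} applies. Every arrow of
$A$ is reversed twice, the arrow $a\to b$ is reversed once, and the remaining
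arrows are untouched.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:main} works unchanged for arbitrary posets
$C_1,\dots,C_n$. In particular, it covers sources of finite valence in infinite
trees. It does use that the neighbors of $q_0$ lie in different components of
$Q\setminus\{q_0\}$, and so it does not recover the later extensions to all
acyclic quivers in \cite{GSacyclic,DJW}.
\end{rmk}

\section{Comparison with the classical formulas}
\label{sec:classical}

We conclude by computing the equivalence $\Psi\colon\D^Q\simeq\D^{Q'}$ given by
\eqref{eq:chain}, for $n\geq1$. The \textbf{cone} of a coherent morphism is its
pushout along the map from its source to zero. The suspension
$\Sigma X=\cone(X\to0)$ is a pseudo-natural self-equivalence of stable
derivators, with inverse $\Omega$.

\begin{defn}
The \textbf{reflection functor} at $q_0$ is the strong stable equivalence
$s=\Omega^{n-1}\Psi\colon\D^Q\simeq\D^{Q'}$.
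\end{defn}

\begin{prop}
For $X\in\D^Q$ there are natural isomorphisms
\[
(sX)|_{C_i}\cong X|_{C_i}\qquad\text{and}\qquad
(sX)_{q_0}\cong\cone\Big(X_{q_0}\to\bigoplus_{k=1}^nX_{q_k}\Big).
\]
Up to a natural isomorphism of its source with $X_{q_i}$, the structure map
$(sX)_{q_i}\to(sX)_{q_0}$ is the inclusion of the $i$-th summand followed by
the canonical map to the cone.
\end{prop}

\begin{proof}
By \eqref{eq:span}, the $k$-th step of \eqref{eq:chain} keeps the restriction
to $C_k\times B$, and replaces the restriction to $\{q_0\}\times B$ by the cone
of its map to the restriction to $\{q_k\}\times B$. Consider the copy of $C_i$
on the $i$-th axis. The $i$-th step does not change the diagram there. Every
other step suspends it, since $\{q_k\}\times C_i$ lies off the axes. This gives
the first isomorphism.

If $X$ vanishes on $C_k$ for all $k\neq i$, then in the same way each step
$k\neq i$ suspends the diagram on the entire $i$-th axis. Since suspension
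commutes with cones, for such $X$ we obtain naturally
\begin{equation}\label{eq:onebranch}
\big((sX)_{q_i}\to(sX)_{q_0}\big)\cong
\big(X_{q_i}\to\cone(X_{q_0}\to X_{q_i})\big).
\end{equation}

For general $X$, let $j_i\colon C_i\to Q$ be the inclusion and put
$I_i=(j_i)_*j_i^*X$. By the pointwise formula, $I_i$ agrees with $X$ on $C_i$,
vanishes on the other $C_k$, and sends $q_0\to q_i$ to an isomorphism. So
$(sI_i)_{q_0}=0$ by \eqref{eq:onebranch}. The adjunction units give a cofiber
sequence
\[
X\longrightarrow\bigoplus_iI_i\longrightarrow N
\]
in which $N$ vanishes away from $q_0$ and
$N_{q_0}\cong\cone(X_{q_0}\to\bigoplus_iX_{q_i})$. The equivalence $s$ is
exact, so $\Sigma(sX)_{q_0}\cong(sN)_{q_0}$, and
$(sN)_{q_0}\cong\Sigma N_{q_0}$ by \eqref{eq:onebranch}. This gives the second
isomorphism.

Finally, let $X'=(j_i)_!j_i^*X$, which is the extension by zero of $X|_{C_i}$.
The counit $X'\to X$ induces a commutative square
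\[
\xymatrix@-.5pc{
(sX')_{q_i}\ar[r]\ar[d]&(sX')_{q_0}\ar[d]\\
(sX)_{q_i}\ar[r]&(sX)_{q_0}.}
\]
The left map is invertible by the first isomorphism, and the top map by
\eqref{eq:onebranch}. By naturality of the second isomorphism, the right map is
the canonical map from $\cone(0\to X_{q_i})\cong X_{q_i}$ to
$\cone(X_{q_0}\to\bigoplus_kX_{q_k})$. This proves the last assertion.
\end{proof}

\end{document}
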